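\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The parameters of (negative) Latin square type partial difference sets in abelian groups of non-prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A partial difference set (PDS) with parameters $(n^2,\, r(n-\epsilon),\, \epsilon n+r^2-3\epsilon r,\, r^2-\epsilon r)$ has {\it Latin square type} if $\epsilon=1$ and {\it negative Latin square type} if $\epsilon=-1$. We study the values of $r$ that occur in abelian groups when $n$ is not a prime power, and we strengthen the restrictions found by Z.~Wang. Apart from one precisely described case, $r$ must lie close to $s(n-1)$, where the denominator of $s$ divides $(p^f-1)/(p-1)$ for every odd prime power $p^f$ exactly dividing $n$. Conversely, for every rational $s$ with $0<s<1$ and infinitely many $n$, we construct PDSs of both types with every value of $r$ that the restrictions allow for this $s$. As an application, we find all parameter sets whenever some odd prime divides $n$ exactly once. This covers all but $O(\sqrt x)$ of the non-prime powers $n\le x$, and it answers a question of Wang.
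\end{abstract}

\section{Introduction}

Let $G$ be an abelian group of order $v$ with identity $1$. A $k$-subset $D$ of $G$ is a $(v,k,\lambda,\mu)$-{\it partial difference set} (PDS) if an element $x\neq1$ is a quotient of two elements of $D$ in $\lambda$ ways when $x\in D$, and in $\mu$ ways when $x\notin D$. It is {\it regular} if it is closed under inversion and $1\notin D$. Regular PDSs are the connection sets of strongly regular Cayley graphs; see the survey \cite{MA94b}.

For integers $n$, $r$ and $\epsilon=\pm1$, an {\it $(n,\epsilon,r)$-PDS} will mean a regular PDS in an abelian group with parameters
$$(n^2,\; r(n-\epsilon),\; \epsilon n+r^2-3\epsilon r,\; r^2-\epsilon r).$$
For $n>0$ it has {\it Latin square type} if $\epsilon=1$, and {\it negative Latin square type} if $\epsilon=-1$. Its {\it complement} $G\setminus(D\cup\{1\})$ is an $(n,\epsilon,n+\epsilon-r)$-PDS, so it is enough to consider $1\le r\le (n+\epsilon)/2$.

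Many constructions exist in $p$-groups; see \cite{JL}. When $n$ is not a prime power, the examples we know of are, up to complements, of two kinds. Unions of subgroups give $\epsilon=1$ and $r\le q+1$, where $q$ is the least prime power in the factorization of $n$ \cite{MA94b}. The remaining examples have $r$ within $2$ of $n/2$. They come from the reversible Hadamard difference sets of Turyn, Xia and Chen \cite{Turyn,Xia,Chen} and from the related constructions of Polhill \cite{Polhill2009,Polhill2010}.

In the other direction, Wang \cite{Wang} combined a theorem of Ma \cite{MA94a} with a variance argument. She showed that if $n=ab$ with $a,b>1$ coprime and $b$ odd, then $r$ is confined to about $b^2$ values. This is a restriction only when $a$ is larger than about $2b$. In \cite{WangPaley} she determined the orders of the abelian groups with a Paley type PDS, which for square orders is the case $r=(n+\epsilon)/2$.

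\medskip

Our results are easiest to describe when $3\nmid n$. Write $n=q_1\cdots q_m$ with $m\ge2$, where the $q_i>1$ are powers of distinct primes $p_i$, and put
\begin{equation}\label{defg}
q=\min_i q_i,\qquad g_i=\frac{q_i-1}{p_i-1},\qquad g=\gcd\{g_i : p_i \mbox{ odd}\}.
\end{equation}
We show that a Latin square type PDS satisfies
$$s(n-q)\le r\le s(n-q)+q+1\quad\mbox{for some } s\in\{0,\tfrac1g,\tfrac2g,\ldots,1\}.$$
If $n$ is odd and $m\geq3$, a negative Latin square type PDS satisfies $r=s(n-1)$ for such an $s$. No assumption on the relative sizes of the $q_i$ is needed, and $g=1$ for almost all $n$.

The known examples correspond to $s\in\{0,\frac12,1\}$, and one might expect that no other $s$ occurs. We show that this is false. Every rational $s$ in $[0,1]$ occurs for suitable $n$, and then so does every $r$ in the interval above. To our knowledge these parameters are new in groups of non-prime power order when $s\ne0,\frac12,1$.

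Together the two results determine all parameter sets when an odd prime divides $n$ exactly once (Theorem \ref{summary}). They also determine all Latin square type parameter sets when $\gcd(n,6)=1$ and $g\le2$ (Corollary \ref{Latin2}). They do not settle every $n$; the remaining cases are listed at the end.

\medskip

Throughout, $1_X$ is the indicator function of a set $X$, $\delta$ is the indicator function of the identity, and $\one$ is the constant function $1$. The distance from a real number $y$ to the nearest integer is $\|y\|$.

\section{Main result and its proof}

The parameters of an $(n,\epsilon,r)$-PDS do not change when $n$, $\epsilon$ and $r$ are all negated, and it will be convenient to allow $n<0$. Given $G$ and an integer $n$ with $n^2=|G|>1$, put $\hat f(\chi)=\frac1n\sum_{x\in G}f(x)\chi(x)$ for $\chi\in\hat G$. This transform is unitary, it interchanges $n\delta$ and $\one$, and it is an involution on inversion-invariant functions.

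By \cite[Corollary 3.3]{MA94b}, a set $D\subseteq G\setminus\{1\}$ is an $(n,\epsilon,r)$-PDS if and only if $|D|=r(n-\epsilon)$ and all its nonprincipal character sums lie in $\{-\epsilon r,\epsilon(n-r)\}$. Equivalently, there is a set $D^*\subseteq\hat G\setminus\{1\}$, the {\it dual} of $D$, such that
\begin{equation}\label{crit}
\hat F=\epsilon F^*,\qquad\mbox{where } F=1_D+\epsilon r\delta,\quad F^*=1_{D^*}+\epsilon r\delta .
\end{equation}
We use (\ref{crit}) as the definition when $D$ is empty or equals $G\setminus\{1\}$. Since $\widehat{F^*}=\epsilon F$, the dual is again an $(n,\epsilon,r)$-PDS. Note that $|D|/(n^2-1)=r/(n+\epsilon)$.

We need two further facts. First, let $G=A\times B$ and $n=ab$, where $|A|=a^2$ and $|B|=b^2$ are coprime. Fourier inversion gives
\begin{equation}\label{poisson}
\epsilon\,\widehat{F|_A}(\chi)=\frac1b\sum_{\psi\in\hat B}F^*(\chi\psi)\qquad(\chi\in\hat A),
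\end{equation}
and the same holds with $F$ and $F^*$ interchanged. This number is an integer, because $b$ times it is an integer and $a$ times it is an algebraic integer.

Second, for a real function $f$ on $A$, let $\Var(f)$ be its variance over the {\it non-identity} elements. Then $(|A|-1)\Var(f)$ is the squared distance from $f$ to the span of $\delta$ and $\one$. Hence, for inversion-invariant $f$,
\begin{equation}\label{var}
\Var(\hat f)=\Var(f).
\end{equation}

The next lemma is essentially Ma's theorem on sub-partial difference sets \cite{MA94a}, together with the congruence that accompanies it in \cite{AJMP} (see also \cite{WangPaley}). The congruence (\ref{cong}) below appears in \cite{LMS}. We include a proof because we must keep track of signs and of the dual.

\begin{lemma}\label{descent}
Let $D$ be an $(n,\epsilon,r)$-PDS in $G=A\times P$, where $P\neq1$ is the Sylow $p$-subgroup, $p$ is odd, and $A\ne1$. Then there are a factorization $n=ab$ with $b^2=|P|$ and an integer $\theta\equiv0\pmod{p-1}$ such that:
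\begin{itemize}
\item[{\rm(a)}] $\sum_{h\in P}F(xh)=b(\theta+F(x))$ for all $x\in A\setminus\{1\}$;
\item[{\rm(b)}] $D\cap A$ is an $(a,\epsilon,r-a\theta)$-PDS in $A$, with dual $D^*\cap\hat A$;
\item[{\rm(c)}] $0\le\theta/(b-1)\le1$, and if $b<0$, then $p=3$ and both inequalities are strict.
\end{itemize}
\end{lemma}

{\bf Proof:} Begin with $b>0$. Let $f=F|_A$ and $f^*=F^*|_{\hat A}$, and consider the integer-valued functions $u=\epsilon\hat f$ and $u^*=\epsilon\widehat{f^*}$. Since $F$ and $F^*$ are rational, Galois conjugation shows that each is constant on the generators of any cyclic subgroup. In particular $F^*(\chi\psi)$ depends only on $\chi$ and $\langle\psi\rangle$. A nontrivial cyclic $p$-group has a multiple of $p-1$ generators, and $b\equiv1\pmod{p-1}$. So (\ref{poisson}) and its dual give
\begin{equation}\label{cong}
u\equiv f^*,\qquad u^*\equiv f\pmod{p-1}.
\end{equation}
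As $p-1$ is even, $|u(\chi)-u(\chi')|\ge|f^*(\chi)-f^*(\chi')|$ for all $\chi,\chi'\ne1$, and likewise for $u^*$ and $f$. By (\ref{var}),
$$\Var(f)=\Var(u)\ge\Var(f^*)=\Var(u^*)\ge\Var(f).$$
Thus all these inequalities are equalities, and $u=\theta'\pm f^*$ off the identity, for an integer $\theta'\equiv0\pmod{p-1}$.

If $f^*$ is constant off the identity, we can take the plus sign. Otherwise (\ref{cong}) allows the minus sign only for $p=3$. In that case we replace $(a,b)$ by $(-a,-b)$, which negates $u$ and $u^*$ and preserves (\ref{cong}). So we may assume that $u=\theta'+f^*$ off the identity.

Put $f_0=f-\epsilon a\theta'\delta$ and $f_0^*=\epsilon\hat f_0=u-\theta'\one$. Then $f_0^*=f^*-\epsilon a\theta\delta$ for some rational $\theta$. Transforming back gives $f_0=u^*-\theta\one$. Hence $u^*=\theta+f$ off the identity. This is (a), and (\ref{cong}) shows that $\theta\equiv0\pmod{p-1}$.

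Summing $f_0$ and $f_0^*$ gives
$$|D\cap A|+\epsilon(r-a\theta')=a(r-a\theta),\qquad |D^*\cap\hat A|+\epsilon(r-a\theta)=a(r-a\theta').$$
So $|D\cap A|-|D^*\cap\hat A|=a(a+\epsilon)(\theta'-\theta)$. If the even integers $\theta$ and $\theta'$ were different, this would have absolute value at least $2|a|(|a|-1)>a^2-1$, which is impossible. Therefore $\theta=\theta'$, and $f_0$, $f_0^*$ satisfy (\ref{crit}). This is (b).

If $b>0$, then (a) gives $-1\le\theta\le b$, and parity gives $0\le\theta\le b-1$. If $b<0$, then $\Var(f)=\Var(f^*)>0$, so (a) shows that both $\theta$ and $\theta+1$ lie in $[b,0]$. This proves (c). \qed

\medskip

To state the main theorem we need a convention for the prime $3$. If $3\mid n$, the {\it sign change} replaces $n$, $\epsilon$, $r$ and the power of $3$ among the $q_i$ by their negatives. The numbers $g_i$ and $g$ of (\ref{defg}) are then computed from the new values.

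\begin{theorem}\label{Main}
Let $n=q_1\cdots q_m$, where $m\ge2$ and $q_i>1$ is a power of the prime $p_i$, with $p_1<\cdots<p_m$. Suppose that an $(n,\epsilon,r)$-PDS exists. Then the following holds, possibly after the sign change if $3\mid n$.
\begin{itemize}
\item[{\rm(A)}] Suppose that we are not in the case where $n$ is odd, $m=2$ and $\epsilon=-1$. Then
$$r=s(n-1)+e,\qquad\mbox{where } 0\le s\le1 \mbox{ and } gs\in\Z,$$
and the number $e$ satisfies the following conditions.
\begin{itemize}
\item[{\rm(i)}] If $\epsilon=1$, then $d_i=\frac{s(q_i-1)+e}{q_i+1}$ lies in $[0,1]$ for every $i$.
\item[{\rm(ii)}] If $\epsilon=-1$ and $n$ is odd, then $e=0$.
\item[{\rm(iii)}] If $\epsilon=-1$ and $n$ is even, then $d_1=s+\frac{e}{q_1-1}$ and $d_i=s-\frac{e}{q_i+1}$ $(i>1)$ lie in $[0,1]$.
\item[{\rm(iv)}] If $n$ is even, then $\min(d_i,1-d_i)\ge\|(r-\epsilon d_i)/q_i\|$ for every $i>1$.
\end{itemize}
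\item[{\rm(B)}] Suppose that $n$ is odd, $m=2$ and $\epsilon=-1$. Then
$$2r=s_1(q_1-1)(q_2+1)+s_2(q_2-1)(q_1+1),$$
where $0\le s_i\le1$ and $g_is_i\in\Z$. Moreover $d_i=s_i+\frac12(s_i-s_j)(q_j-1)$ lies in $[0,1]$ for $\{i,j\}=\{1,2\}$.
\end{itemize}
If the sign change is made, then $0<s<1$ in {\rm(A)} and $0<s_1<1$ in {\rm(B)}.
\end{theorem}

{\bf Note:} In the proof, $d_i$ is the density of $D$ among the non-identity elements of the Sylow $p_i$-subgroup. The conditions $0\le d_i\le1$ are the counterpart of the variance inequalities in \cite[Theorem 2.2]{Wang}, whose two intervals correspond to the two signs of $b$. The main gain is that one rational number $s$ governs all the primes at once. Passing to the complement replaces $s$, $s_i$, $d_i$ by $1-s$, $1-s_i$, $1-d_i$.

\medskip

{\bf Proof of Theorem \ref{Main}:} Let $D$ be the PDS, let $P_i$ be the Sylow $p_i$-subgroup of $G$, and let $A_i$ be its complement. Apply Lemma \ref{descent} to each $P_i$ of odd order. If it gives $b<0$ for the prime $3$, make the sign change; this does not alter $F$ or $F^*$. Now $b=q_i$ for every odd $p_i$, and we have integers $\theta_i$ with
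\begin{equation}\label{fibre}
\sum_{h\in P_i}F(xh)=q_i(\theta_i+F(x))\qquad(1\ne x\in A_i).
\end{equation}
Put $s_i=\theta_i/(q_i-1)$. Then $g_is_i\in\Z$ and $0\le s_i\le1$, with strict inequalities if $q_i<0$.

With $a_i=n/q_i$, the set $D^*\cap\hat A_i$ is an $(a_i,\epsilon,r-a_i\theta_i)$-PDS. Applying (\ref{poisson}) to $F|_{P_i}$ at the principal character, we get
\begin{equation}\label{sylow}
|D\cap P_i|=\epsilon q_i(r-a_i\theta_i)+q_i\theta_i-\epsilon r\qquad(p_i\mbox{ odd}).
\end{equation}

{\it Step 1: comparing the $s_i$.} Suppose that $m\ge3$. Let $p_i\neq p_j$ be odd, and take $x\ne1$ in a third Sylow subgroup. Using (\ref{fibre}) first for $P_i$ and then for $P_j$, we find
$$\sum_{h\in P_i,\;h'\in P_j}F(xhh')=q_iq_j\big(q_j\theta_i+\theta_j+F(x)\big).$$
The left side is symmetric in $i$ and $j$. Hence $\theta_i(q_j-1)=\theta_j(q_i-1)$, that is, $s_i=s_j$.

Suppose that $m=2$ and $n$ is odd. Then $D\cap P_i$ is a $(q_i,\epsilon,r_i)$-PDS, where $r_1=r-q_1\theta_2$ and $r_2=r-q_2\theta_1$. Substituting $|D\cap P_1|=r_1(q_1-\epsilon)$ in (\ref{sylow}) gives
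$$r_1-\epsilon r_2=\theta_1-\epsilon\theta_2.$$
For $\epsilon=1$ this says that $s_1=s_2$. For $\epsilon=-1$ it says that $2r=\theta_1(q_2+1)+\theta_2(q_1+1)$. The density $r_i/(q_i-1)$ then equals the number $d_i$ in (B), and (B) is proved.

In case (A) we now know that all $s_i$ with $p_i$ odd have a common value $s$. In particular $gs\in\Z$. Put $e=r-s(n-1)$.

\medskip

{\it Step 2: the densities.} Substituting $\theta_i=s(q_i-1)$ in (\ref{sylow}) gives
\begin{equation}\label{dens1}
|D\cap P_i|=(q_i-1)\big(sq_i+\epsilon(e-s)\big)\qquad(p_i\mbox{ odd}).
\end{equation}
Next use Lemma \ref{descent} to remove $P_2,P_3,\ldots,P_m$ from $G$, in this order. The first removal is the one made above. The later primes are at least $5$, so the lemma gives $b=q_i$, and comparing (a) with (\ref{fibre}) at an element $x\ne1$ of $P_1$ gives $\theta=\theta_i$. A removal therefore takes an $(aq_i,\epsilon,s(aq_i-1)+e)$-PDS to an $(a,\epsilon,s(a-1)+e)$-PDS. At the end we have
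\begin{equation}\label{dens2}
|D\cap P_1|=(q_1-\epsilon)\big(s(q_1-1)+e\big).
\end{equation}
Dividing (\ref{dens1}) and (\ref{dens2}) by $q_i^2-1$ and $q_1^2-1$ proves (i) and (iii). If $n$ is odd and $\epsilon=-1$, both formulas apply to $P_1$, and their difference is $2q_1e=0$. This proves (ii).

\medskip

{\it Step 3: integrality.} The function $u=\epsilon\widehat{F|_{P_i}}$ is integer-valued, and $\Var(u)=d_i(1-d_i)$ by (\ref{var}). Its values sum to $q_ir$, and $u(1)=(\epsilon d_i(q_i^2-1)+r)/q_i$. So its mean over the nonprincipal characters is $y=(r-\epsilon d_i)/q_i$. An integer-valued random variable with mean $y$ has variance at least $\|y\|(1-\|y\|)$, and (iv) follows. \qed

\section{A product construction}

Let $t\ge2$. We call an odd prime power $q$ {\it $t$-admissible} if
\begin{itemize}
\item $q=Q^{2j}$ for some $j\geq1$ and some prime power $Q\equiv-1\pmod{2t}$, or
\item $t=2$ and $q$ is a square.
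\end{itemize}
By Dirichlet's theorem, infinitely many primes have $t$-admissible squares. A {\it spread} of a group of order $q^2$ is a set of $q+1$ subgroups of order $q$ that meet pairwise trivially.

\begin{proposition}{\rm(\cite{BMW,Chen})}\label{blocks}
Let $q$ be $t$-admissible, and put $w=(q-1)/(2t)$. The elementary abelian group of order $q^2$ has a spread $\mathcal S_0\cup\mathcal S_1$ with $|\mathcal S_0|=|\mathcal S_1|=(q+1)/2$ and the following property. For $i=0,1$, the set $U_i$ of non-identity elements covered by $\mathcal S_i$ is the disjoint union of $t$ sets $N_{i,\tau}$ $(\tau\in\Z_t)$, each of which is a $(q,-1,w)$-PDS.
\end{proposition}

{\bf Proof:} For $t=2$ this is Chen's theorem on projective sets of type Q \cite{Chen}, in the framework of Wilson and Xiang \cite{WX}. It is stated in this form in \cite[Section 2.2]{MX}.

In the other case take $\F_{q^2}$ with the spread $\{c\F_q: c\neq0\}$. Let $U_0$ and $U_1$ be the nonzero squares and the non-squares. Each is covered by half of the spread, and each is a union of $t$ cyclotomic classes of order $2t$. This cyclotomy is uniform \cite{BMW}: the Gauss sum of every nontrivial character of order dividing $2t$ equals $-q$. So the nonprincipal character sums of each class are $w$ and $w-q$. \qed

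\begin{theorem}\label{construction}
Let $q_1,\ldots,q_m$ be $t$-admissible, let $n=q_1\cdots q_m$ and $q=\min q_i$, and let $s=\kappa/t$ with $0<\kappa<t$. Let $G=P_1\times\cdots\times P_m$, where $P_j$ is elementary abelian of order $q_j^2$. Then $G$ contains
\begin{itemize}
\item[{\rm(i)}] an $(n,-1,s(n-1))$-PDS, and
\item[{\rm(ii)}] an $(n,1,r)$-PDS for every integer $r$ with $s(n-q)\le r\le s(n-q)+q+1$.
\end{itemize}
\end{theorem}

The idea of combining half of a spread with negative Latin square type PDSs goes back to the Hadamard difference sets of \cite{Xia,WX,Chen}. Our product extends Turyn's \cite{Turyn}, which Polhill \cite{Polhill2009,Polhill2010} adapted to Paley type PDSs, from two classes to $t$ classes.

\medskip

{\bf Proof:} We use $2\times2$ matrices with rows and columns indexed by $0,1$: the identity $I$, and
$$J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad R_0=\begin{pmatrix}1&1\\0&0\end{pmatrix},\quad R_1=\begin{pmatrix}0&0\\1&1\end{pmatrix},$$
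and $K=I-J$. Note that $R_iJ=R_i$, $R_iR_{i'}=R_i$ and $R_iK=0$. Put $T=\Z_t$ and $\bar T=T\cup\{\infty\}$.

\medskip

{\it Step 1: one factor.} Fix a factor $P_j$, with the structure of Proposition \ref{blocks} and $w=w_j$. Each $\mathcal S_i$ has $tw+1$ members. Give one of them the label $\infty$, and give each label $\tau\in T$ to $w$ of the others. For $\tau\in\bar T$ define a matrix-valued function $X^\tau$ on $P_j$ by
$$X^\tau_{ii}=\sum_{L\in\mathcal S_i\ \mathrm{with\ label}\ \tau}1_L,\qquad X^\tau_{i,1-i}=1_{N_{i,\tau}}-w\delta\quad(\tau\in T),\qquad X^\infty_{i,1-i}=0.$$
Let $Y^\tau=\Sigma\widehat{X^\tau}\Sigma$. We have $\widehat{1_L}=1_{L^\perp}$, and $Y^\tau_{i,1-i}=1_{N^*_{i,\tau}}-w\delta$ for $\tau\in T$ by (\ref{crit}). We claim:
\begin{itemize}
\item[(P1)] $X^\infty(1)=Y^\infty(1)=I$, and $X^\tau(1)=Y^\tau(1)=wK$ for $\tau\in T$.
\item[(P2)] For $x\ne1$, the $X^\tau(x)$ are $0/1$ matrices whose sum over $\tau\in\bar T$ is $R_0$ or $R_1$.
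\item[(P3)] For $\chi\ne1$, the $Y^\tau(\chi)$ are $0/1$ matrices whose sum over $\tau\in\bar T$ is the transpose of $R_0$ or $R_1$.
\end{itemize}
The first two are immediate. For (P3), note that the subgroups $L^\perp$ form a spread of $\hat P_j$. Also $\sum_\tau X^\tau_{i,1-i}=\sum_{L\in\mathcal S_i}1_L-q_j\delta$, so that
$$\sum_\tau Y^\tau_{ii}=\sum_{L\in\mathcal S_i}1_{L^\perp},\qquad \sum_\tau Y^\tau_{i,1-i}=\one-\sum_{L\in\mathcal S_i}1_{L^\perp}.$$
Hence the sum in (P3) is the transpose of $R_i$ when $\chi\in L^\perp$ with $L\in\mathcal S_i$. From now on we write $X_j^\tau$ and $Y_j^\tau$ for the functions belonging to $P_j$.

\medskip

{\it Step 2: the product.} Choose $S\subset T$ of size $\kappa$. For each $l\ge1$ choose $S_l\subset T$ of size $\kappa$ containing $\{l\sigma:\sigma\in S\}$. Define $c:\bar T^m\to\{0,1\}$ as follows. Put $c(\infty,\ldots,\infty)=1$. If $\tau=(\tau_1,\ldots,\tau_m)$ has exactly $l\ge1$ coordinates in $T$, put $c(\tau)=1$ precisely when the sum of these coordinates lies in $S_l$. Then for every $j$ and every choice of the other coordinates in $\bar T$,
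\begin{equation}\label{linesum}
\sum_{\tau_j\in T}c(\tau)=\kappa.
\end{equation}
Let $E=I$ if $\epsilon=1$, and $E=J$ if $\epsilon=-1$. Define
$$F(x_1,\ldots,x_m)=\sum_{\tau\in\bar T^m}c(\tau)\tr\big(X_1^{\tau_1}(x_1)\cdots X_m^{\tau_m}(x_m)E\big),$$
and define $F^*$ on $\hat G$ by the same formula with $Y$ in place of $X$. Since $\Sigma E\Sigma=\epsilon E$, we have $\hat F=\epsilon F^*$.

Let $x\ne1$. Group the terms of $F(x)$ according to the set
$$W=\{j: x_j=1 \mbox{ and } \tau_j\in T\}.$$
Suppose that $W\neq\emptyset$, and pick $j\in W$. By (P1) the trace does not depend on $\tau_j\in T$, so summing over $\tau_j$ replaces $c$ by the constant $\kappa$. The sums over the other coordinates can then be carried out factor by factor. The result is a multiple of the trace of a product of matrices $K$, $I$, $R_0$, $R_1$ and $E$, containing at least one $K$ and at least one $R_i$. In cyclic order, some $R_i$ is followed by a $K$ with only copies of $I$ or $E$ in between. So this trace is $0$.

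It remains to consider the terms with $W=\emptyset$. Their traces are nonnegative integers, and by (P2) these traces add up to $\tr R_i=1$ for some $i$. Thus exactly one such $\tau$ has a nonzero trace, and $F(x)=c(\tau)\in\{0,1\}$. The transposed argument, using (P3), shows that $F^*(\chi)\in\{0,1\}$ for $\chi\ne1$.

At the identity, (P1), (\ref{linesum}) and $\tr(K^lE)=\epsilon2^l$ for $l\geq1$ give
$$F(1)=F^*(1)=\tr E+\sum_{W\ne\emptyset}\kappa t^{|W|-1}\,\epsilon\,2^{|W|}\prod_{j\in W}w_j=1+\epsilon+\epsilon s(n-1),$$
because $2tw_j=q_j-1$. By (\ref{crit}), the set $D=\{x\ne1:F(x)=1\}$ is an $(n,-1,s(n-1))$-PDS if $\epsilon=-1$, and an $(n,1,s(n-1)+2)$-PDS if $\epsilon=1$. This proves (i).

\medskip

{\it Step 3: removing subgroups.} Let $\epsilon=1$. Fix $i\in\{0,1\}$ and $\sigma\in S\cup\{\infty\}$. In each $P_j$ take a member $L_j$ of $\mathcal S_i$ with label $\sigma$, and let $H=L_1\times\cdots\times L_m$. For $1\ne x\in H$, put $\tau_j=\sigma$ if $x_j\ne1$, and $\tau_j=\infty$ otherwise. Every $X_j^{\tau_j}(x_j)$ has $(i,i)$ entry $1$, so this is the $\tau$ found in Step 2. By the choice of the $S_l$ we have $F(x)=c(\tau)=1$. Thus $H\setminus\{1\}\subseteq D$. By using different $L_j$ each time, we obtain
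$$2(\kappa\min_j w_j+1)=s(q-1)+2$$
such subgroups of order $n$, meeting pairwise trivially.

Now let $D$ be any $(n,1,r)$-PDS containing $H\setminus\{1\}$, where $H$ is a subgroup of order $n$. Then $\sum_{\chi\in H^\perp}F^*(\chi)=\sum_{x\in H}F(x)=r+n-1$, so $H^\perp\setminus\{1\}\subseteq D^*$. The functions $F-1_H$ and $F^*-1_{H^\perp}$ show that $D\setminus H$ is an $(n,1,r-1)$-PDS.

Removing our subgroups one at a time therefore gives every $r$ with $s(n-q)\le r\le s(n-1)+2$. Doing the same for $1-s$ and taking complements gives every $r$ with $s(n-1)\le r\le s(n-q)+q+1$. This proves (ii). \qed

\section{Application to Latin square type PDSs}

From now on $n=q_1\cdots q_m$ is as in Theorem \ref{Main}, and $q$ and $g$ are as in (\ref{defg}). We recall a classical construction, in which the PDS is a union of $r$ subgroups with the identity removed.

\begin{proposition}{\rm(\cite{MA94b})}\label{PCP}
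An $(n,1,r)$-PDS exists for every $r$ with $1\le r\le q+1$.
\end{proposition}

\begin{corollary}\label{Latin1}
Suppose that $3\nmid n$. If an $(n,1,r)$-PDS exists, then
$$s(n-q)\le r\le s(n-q)+q+1\quad\mbox{for some } s\in\{0,\tfrac1g,\ldots,1\}.$$
Every integer in this interval occurs if $s\in\{0,1\}$, or if all the $q_i$ are $t$-admissible, where $t$ is the denominator of $s$.
\end{corollary}

{\bf Proof:} Apply Theorem \ref{Main}(A)(i) with $q_i=q$, noting that $s(q-1)+e=r-s(n-q)$. The converse follows from Proposition \ref{PCP}, complementation and Theorem \ref{construction}. \qed

\medskip

If $n$ is odd and $g$ is even, then every $q_i$ is a square and hence is $2$-admissible. This gives the following complete answers.

\begin{corollary}\label{Latin2}
Suppose that $3\nmid n$ and $1\le r\le(n+1)/2$.
\begin{itemize}
\item[{\rm(i)}] If $g=1$, then an $(n,1,r)$-PDS exists if and only if $r\le q+1$.
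\item[{\rm(ii)}] If $g=2$ and $n$ is odd, then an $(n,1,r)$-PDS exists if and only if $r\le q+1$ or $r\ge(n-q)/2$.
\end{itemize}
\end{corollary}

For $n=5^2\cdot7^2$, the values $r\le613$ that occur are exactly $1,\ldots,26$ and $600,\ldots,613$.

More generally, let $n=(p_1\cdots p_m)^2$ with all $p_i\ge5$. Then $g=\gcd(p_1+1,\ldots,p_m+1)$, and the interval for $s=j/g$ is attained in full for every even $j$ and for $j=g/2$. For $n=5^2\cdot11^2$ we have $g=6$. Among the values $1\le r\le1513$, those in $[1,26]$, $[1000,1026]$ and $[1500,1513]$ occur, those in $[500,526]$ are undecided, and all others are impossible.

\section{Applications to negative Latin square type PDSs}

We first treat orders prime to $6$. We then turn to a class of orders that includes those studied in \cite[Section 4]{Wang}.

\begin{corollary}\label{Neg}
Suppose that $\gcd(n,6)=1$, and that $m\ge3$ or $n=p_1^2p_2^2$. If an $(n,-1,r)$-PDS exists with $0<r<n-1$, then $r=s(n-1)$ for some $s\in\{\frac1g,\ldots,\frac{g-1}g\}$. This value occurs if all the $q_i$ are $t$-admissible, where $t$ is the denominator of $s$. In particular no value occurs if $g=1$, and exactly the Paley value $r=(n-1)/2$ occurs if $g=2$.
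\end{corollary}

{\bf Proof:} By Theorems \ref{Main} and \ref{construction}, it suffices to show that $s_1=s_2$ in case (B) when $n=p_1^2p_2^2$. Suppose not. Since $(s_1-s_2)(p_1+1)(p_2+1)$ is an even integer, we get
$$|d_1-s_1|\ge\frac{p_2-1}{p_1+1}\ge1.$$
This forces $s_1\in\{0,1\}$. But then $d_1=s_1+\frac12(s_1-s_2)(q_2-1)$ lies outside $[0,1]$, a contradiction. \qed

\medskip

For example, $\Z_5^4\times\Z_{11}^4$ contains a negative Latin square type PDS with $n=3025$ and $r=1008$.

Our last theorem covers both types.

\begin{theorem}\label{summary}
Suppose that $n$ is not a prime power and that some odd prime divides $n$ exactly once. Let $1\le r\le(n+\epsilon)/2$. Then an $(n,\epsilon,r)$-PDS exists if and only if one of the following holds, where $u$ denotes an integer prime to $6$.
\begin{itemize}
\item[{\rm(i)}] $\epsilon=1$ and $r\le q+1$.
\item[{\rm(ii)}] $n=3u^2$, and $(\epsilon,r)$ is $(1,\frac{n+1}2)$, $(-1,\frac{n-1}2)$ or $(-1,\frac{n-3}2)$.
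\item[{\rm(iii)}] $n=2^\nu\cdot3u^2$ with $\nu\ge1$, and $(\epsilon,r)$ is $(1,\frac n2)$ or $(-1,\frac n2-1)$.
\end{itemize}
\end{theorem}

{\bf Proof:} {\it Necessity.} Let $p_i$ be an odd prime dividing $n$ exactly once, and apply Theorem \ref{Main}. In case (B), let $j$ be the other index.

\medskip

Case 1: $q_i=p_i$, so that $g_i=1$. We show that, up to complements, either $r=0$ or (i) holds. This suffices, because $q+1<(n+1)/2$.

In (A) we have $s\in\{0,1\}$, so no sign change was made, and we may assume that $s=0$ and $e=r$. For $\epsilon=1$ the theorem gives $r\le q+1$. For $\epsilon=-1$ it gives $r=0$.

In (B) we may assume that $s_i=0$. Then $d_i=-s_j(q_j-1)/2$ is an integer, and $r=-d_i(p_i+1)$. If $d_i=0$, then $r=0$. If $d_i=1$, then $q_j<0$, so the original parameters are $(\epsilon,r)=(1,p_i+1)$. In this case $d_j=(p_i+1)/(|q_j|+1)\le1$, so $p_i=q$ and (i) holds.

\medskip

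Case 2: the sign change was made and $q_i=-3$. Then $g_i=-2$, so $s=\frac12$ in (A) and $s_i=\frac12$ in (B). In (B), the number $2d_i-1=(\frac12-s_j)(q_j-1)$ is a multiple of $(p_j-1)/2\ge2$ and lies in $[-1,1]$. Hence $s_j=\frac12$ and $r=(n-1)/2$, just as in (A)(ii).

In all cases $g_l$ is even for every $p_l\ge5$, so these $q_l$ are squares and $n$ has the form stated in (ii) or (iii). In terms of the original parameters we have $r=(n+1)/2-e$, and Theorem \ref{Main} gives
$$0\le e\le2\ \ (\epsilon=-1),\qquad e=0\ \ (\epsilon=1,\ n\mbox{ odd}),\qquad |e|\le1\ \ (\epsilon=1,\ n\mbox{ even}).$$
Together with $r\le(n+\epsilon)/2$, this leaves only the listed values.

\medskip

{\it Sufficiency.} Part (i) is Proposition \ref{PCP}. The parameters in (iii) are those of reversible Hadamard difference sets \cite{Turyn,Chen}. Those in (ii) were obtained by Polhill, the first two in \cite{Polhill2010} and the third, for prime powers $u$, in \cite{Polhill2009}. We give a short uniform proof, which is a matrix form of Turyn's product.

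Suppose that $\Phi$ and $\hat\Phi$ take the values $\pm1$ off the identity, that $\Phi(1)=z$ and $\hat\Phi(1)=\epsilon z$, and that $z\equiv n+1\pmod2$. Then $F=\frac12(\Phi+\one+\epsilon n\delta)$ satisfies (\ref{crit}) with $r=\frac12(n+\epsilon(z+1))$.

Call a $2\times2$ matrix a {\it signed row} if one row is zero and the other has entries $\pm1$, and define {\it signed columns} likewise. Write $n=2^\nu\cdot3u^2$ with $\nu\ge0$. Let $G$ be the product of $\nu$ copies of $\Z_2^2$, one copy of $\Z_3^2$, and the elementary abelian groups of orders $q_l^2$ with $p_l\ge5$, in this order. On each factor we define a matrix-valued function $Z$.
\begin{itemize}
\item On $\Z_2^2$, put $Z_{ij}(x,y)=(-1)^{jy}$ if $x=i$, and $Z_{ij}(x,y)=0$ otherwise. At the identity, $Z$ is $R_0$ and $\hat Z$ is $R_0^{\mathsf T}$.
\item On $\Z_3^2$, let $L_0,L_0',L_1,L_1'$ be the subgroups of order $3$. Put $Z_{ii}=1_{L_i}-1_{L_i'}$ and $Z_{i,1-i}=1_{L_i}+1_{L_i'}-3\delta$. At the identity, $Z$ is $-J$ and $\hat Z$ is $J$.
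\item On the other factors, put $Z=X^0-X^1+X^\infty$, using Step 1 of the proof of Theorem \ref{construction} with $t=2$. At the identity, both $Z$ and $\hat Z$ are $I$.
\end{itemize}
In each case, off the identity, $Z$ is a signed row and $\hat Z$ is a signed column.

Let $E$ be a signed permutation matrix, and put $\Phi=\tr(Z_1Z_2\cdots E)$, with one $Z$ for each factor. A product of signed rows and signed permutation matrices that contains a signed row is itself a signed row, and so has trace $\pm1$. The same holds for columns. Therefore $\Phi$ and $\hat\Phi$ are $\pm1$ off the identity.

If $\nu=0$, then $(\Phi(1),\hat\Phi(1))$ is $(0,0)$ for $E=I$ and $(2,-2)$ for $E=-J$. If $\nu\ge1$, it is $(-1,-1)$ for $E=\Sigma$ and $(1,-1)$ for $E=-J$. These choices give all the parameters in (ii) and (iii). \qed

\medskip

A non-prime power $n$ that is not covered by Theorem \ref{summary} is a powerful number or twice a powerful number, and there are only $O(\sqrt x)$ such $n\le x$.

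For groups of order $9u^4$ with $u>1$ prime to $6$, \cite[Theorem 4.4]{Wang} leaves six possible values of $r\le(3u^2-1)/2$ for negative Latin square type, and three for certain prime powers $u$. By Theorem \ref{summary}, exactly two values occur for every such $u$, namely $(3u^2-1)/2$ and $(3u^2-3)/2$. In particular $r=(3u^2+1)/4$ never occurs, which answers the open problem in \cite{Wang} in the negative. (For the prime powers $u$ in that problem, the congruence in Ma's theorem already suffices.)

\bigskip

{\bf Open problem:} Is every value of $r$ in the intervals of Corollary \ref{Latin1} attained when $\gcd(n,6)=1$? We have neither a construction nor an obstruction when $0<s<1$ and some $q_i$ is not $t$-admissible, for instance when $n=55^2$ and $s=1/6$. The same question for Corollary \ref{Neg} is open as well. When no odd prime divides $n$ exactly once, we have also not settled case (B) with $s_1\ne s_2$, the solutions that need the sign change, or the even $n$ with $0<s<1$.

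\end{document}
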